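\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Dicritical $\C^*$-actions on Stein surfaces: a short proof of algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{Section:intro}

Consider a holomorphic action $\varphi$ of $\C^*$ on a connected normal complex surface $V$, written $\varphi(t,x)=\varphi_t(x)=t\cdot x$. Its one-dimensional orbits make up a foliation $\cF_\varphi$. Let $W$ be an open neighborhood of a point $p$. If a leaf $L$ of $\cF_\varphi|_W$ accumulates only at $p$, its closure $L\cup\{p\}$ in $W$ is an analytic curve, called a \emph{separatrix}. One calls $p$ a \emph{dicritical singularity} when, for some $W$, there are infinitely many separatrices. The basic examples are the algebraic surfaces invariant under a \emph{good} action
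\[
\sigma_Q(t,(z_0,\dots,z_n))=(t^{q_0}z_0,\dots,t^{q_n}z_n),\qquad
Q=(q_0,\dots,q_n)\in\Z_{>0}^{n+1},
\]
which were studied by Orlik and Wagreich \cite{OW}. Camacho, Movasati and Sc\'ardua \cite[Theorem 1]{CMS} proved that there are no other Stein examples. We give a short and elementary proof of their theorem. Complex spaces are assumed reduced and Hausdorff throughout.

\begin{Theorem}[Camacho--Movasati--Sc\'ardua]
\label{Theorem:main}
Suppose that a holomorphic $\C^*$-action $\varphi$ on a connected normal Stein surface $V$ has a dicritical singularity $p$. Then, possibly after replacing $t$ by $t^{-1}$ in $\varphi$, there are a good action $\sigma_Q$ on some $\C^{n+1}$, a $\sigma_Q$-invariant algebraic subvariety $\cV\subset\C^{n+1}$ and a biholomorphism $h\colon V\to\cV$ such that
\begin{equation}
\label{eq:equivariance}
h(\varphi(t,x))=\sigma_Q(t,h(x))\qquad (t\in\C^*,\ x\in V).
\end{equation}
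\end{Theorem}

The choice between $t$ and $t^{-1}$ is left implicit in \cite{CMS}. It cannot be avoided, as the action $\varphi(t,x)=t^{-1}x$ on $\C^2$ shows; see also Remark~\ref{Remark:conventions}.

\begin{Corollary}
\label{Corollary:smooth}
If, in Theorem~\ref{Theorem:main}, $p$ is a smooth point of $V$, then $V$ is equivariantly biholomorphic to $\C^2$ with a linear action.
\end{Corollary}

The proof uses little of the hypotheses, and gives the following statement with no further work. Here $T_pV$ is the Zariski tangent space and $T_p^*V$ is its dual.

\begin{Theorem}
\label{Theorem:general}
Let $\C^*$ act holomorphically, with a fixed point $p$, on an irreducible complex space $V$ of positive dimension. Assume that
\begin{enumerate}
\item[\rm(a)] every element of $T_p^*V$ is the differential of a function in $\cO(V)$;
\item[\rm(b)] every invariant function in $\cO(V)$ is constant.
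\end{enumerate}
Then the conclusion of Theorem~\ref{Theorem:main} holds, with $n+1=\dim T_pV$.
\end{Theorem}

The proof in \cite{CMS} resolves the surface and the foliation, applies the Camacho--Sad index theorem, linearizes the action along the dicritical divisor, builds an algebraic model, and then studies the boundary of the basin of $p$ by means of Suzuki's theory. It also describes the moduli of the pairs $(V,\varphi)$, which we do not discuss. A second route is through a theorem of Snow \cite[Corollary 5.6]{Snow}, recalled in \cite[\S3.1]{GM}: a Stein space with a holomorphic action of a reductive group, and with only constant invariant holomorphic functions, is an affine variety with an algebraic action. For Stein $V$, Theorem~\ref{Theorem:general} is essentially a special case of that result, which belongs to the theory of quotients and equivariant embeddings of Stein spaces (see also \cite{Heinzner}). We use none of these results.

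Two of our steps are classical. The averaging in Lemma~\ref{Lemma:coordinates} goes back to H.~Cartan \cite{Cartan}. Le\'on and Sc\'ardua \cite{LS} use it to linearize dicritical actions on manifolds in an invariant neighborhood of $p$; their global theorem for Stein manifolds assumes $H^2(V,\Z)=0$. Lemma~\ref{Lemma:algebraic} is the weighted form of the usual proof of Chow's theorem for cones; compare \cite[Proposition 1.1.2]{OW}. Embedding a space by eigenfunctions is also a familiar device when the whole space is known in advance to contract to a point \cite{DS,OV}. Here that is not known in advance, and the simplification comes from Lemma~\ref{Lemma:connected}: the preimage of a ball under an equivariant map is connected. This replaces both the study of the basin and the theory of quotients. We are not aware of an earlier use of it for this purpose.

The argument is arranged as follows. In \S\ref{Section:coordinates} we find an equivariant map $h\colon V\to\C^{n+1}$ which is an embedding near $p$. In \S\ref{Section:weights} we show that its weights all have the same sign. In \S\ref{Section:embedding} we prove that this same map embeds all of $V$, with algebraic image. The theorems are deduced in \S\ref{Section:proofs}.

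\section{Homogeneous coordinates at a fixed point}
\label{Section:coordinates}

We begin by recalling two standard facts about a point $p$ of a complex space $V$ (see \cite{GR1,GR2}).
\begin{enumerate}
\item[(F1)] If $V$ is Stein, then condition (a) holds. This is Cartan's Theorem B for the square of the ideal sheaf of $p$.
\item[(F2)] If the differentials of holomorphic functions $f_0,\dots,f_n$ form a basis of $T_p^*V$, then $(f_0,\dots,f_n)$ maps an open neighborhood of $p$ biholomorphically onto a closed analytic subset of an open set in $\C^{n+1}$. This is the inverse function theorem, applied in a local ambient manifold of dimension $\dim T_pV$.
\end{enumerate}
Given a $\C^*$-action, call $f\in\cO(V)$ \emph{homogeneous of weight} $k\in\Z$ if $f(t\cdot x)=t^kf(x)$ for all $t$ and $x$.

\begin{Lemma}
\label{Lemma:coordinates}
If $p$ is a fixed point satisfying {\rm(a)}, there are homogeneous functions $f_0,\dots,f_n\in\cO(V)$ which vanish at $p$ and whose differentials form a basis of $T_p^*V$.
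\end{Lemma}

\begin{proof}
For $g\in\cO(V)$ with $g(p)=0$, let
\[
g_k(x)=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}\,g(e^{i\theta}\cdot x)\,d\theta
\]
be the $k$-th Laurent coefficient of the function $t\mapsto g(t\cdot x)$ on $\C^*$. Then $g_k$ is holomorphic, and may be differentiated under the integral sign. (At a singular point, cut the circle into finitely many arcs, along each of which $g(t\cdot x)$ extends holomorphically to a local ambient space.) We have $g_k(p)=0$, and comparing the coefficients of $t^k$ in $g(t\cdot(s\cdot x))=g((ts)\cdot x)$ gives $g_k(s\cdot x)=s^kg_k(x)$.

Suppose that $v\in T_pV$ is annihilated by $d_pg_k$ for all $g$ and $k$. The holomorphic function $t\mapsto d_p(g\circ\varphi_t)(v)$ on $\C^*$ has Laurent coefficients $d_pg_k(v)$, so it is zero. Taking $t=1$ we get $d_pg(v)=0$ for all $g$, and $v=0$ by (a). Thus the $d_pg_k$ span $T_p^*V$, and we choose a basis among them.
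\end{proof}

\section{Weights at a dicritical singularity}
\label{Section:weights}

The dicritical hypothesis enters only through the next lemma.

\begin{Lemma}
\label{Lemma:dicritical}
A dicritical singularity $p$ of a $\C^*$-action on a connected normal surface $V$ is a fixed point, and condition {\rm(b)} holds.
\end{Lemma}

\begin{proof}
Distinct leaves are disjoint, so two separatrices meet only at $p$. For $t$ near $1$, the map $\varphi_t$ moves each point near $p$ within its own leaf of $\cF_\varphi|_W$. By continuity $t\cdot p$ lies on every separatrix, and hence equals $p$. Such $t$ generate $\C^*$, so $p$ is fixed.

Let $F\in\cO(V)$ be invariant and nonconstant. As $V$ is irreducible, $\{F=F(p)\}$ is a curve, and so has finitely many branches at $p$. Since $F$ is constant on leaves, this curve contains every separatrix. Thus each separatrix contains one of the branches, and no two contain the same one. This is impossible, as there are infinitely many separatrices.
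\end{proof}

\begin{Lemma}
\label{Lemma:signs}
If $V$ is irreducible and {\rm(b)} holds, the weights $q_0,\dots,q_n$ of the functions in Lemma~\ref{Lemma:coordinates} are all positive or all negative.
\end{Lemma}

\begin{proof}
Otherwise some $q_i=0$, and we put $F=f_i$; or $q_i<0<q_j$ for some $i,j$, and we put $F=f_i^{q_j}f_j^{-q_i}$. In both cases $F$ is holomorphic and invariant, and $F(p)=0$. So $F\equiv0$ by (b). But no $f_i$ is identically zero, and $\cO(V)$ has no zero divisors because $V$ is irreducible.
\end{proof}

\section{From a local to a global embedding}
\label{Section:embedding}

In this section $V$ is any connected complex space with a holomorphic $\C^*$-action and a fixed point $p$, and $h\colon V\to\C^{n+1}$ is a holomorphic map satisfying \eqref{eq:equivariance} for a good action $\sigma_Q$. In particular $h(p)=0$. We also write $t\cdot z$ for $\sigma_Q(t,z)$. Because the weights are positive integers,
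\begin{equation}
\label{eq:contraction}
\|t\cdot z\|\le |t|\,\|z\|\qquad\text{for }0<|t|\le1 .
\end{equation}
By a \emph{ball} we mean an open Euclidean ball centered at $0$. Our goal is the following.

\begin{Proposition}
\label{Proposition:global}
Suppose that $h$ maps an open neighborhood $U$ of $p$ biholomorphically onto a closed analytic subset $A$ of an open set $\Omega\subset\C^{n+1}$. Then $h$ maps $V$ biholomorphically onto an algebraic subvariety of $\C^{n+1}$.
\end{Proposition}

We need two lemmas.

\begin{Lemma}
\label{Lemma:connected}
For every ball $B$, the set $h^{-1}(B)$ is connected.
\end{Lemma}

\begin{proof}
Let $x\in h^{-1}(B)$. A connected complex space is path connected, so there is a path $\gamma$ in $V$ from $p$ to $x$. Since $h$ is bounded on $\gamma$, by \eqref{eq:contraction} the path $s\cdot\gamma$ lies in $h^{-1}(B)$ for small $s\in(0,1)$. It joins $p$ to $s\cdot x$. The path $r\mapsto r\cdot x$, $s\le r\le1$, joins $s\cdot x$ to $x$, and lies in $h^{-1}(B)$ by \eqref{eq:contraction} again.
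\end{proof}

\begin{Lemma}
\label{Lemma:algebraic}
A closed analytic set $X\subset\C^{n+1}$ invariant under $\sigma_Q$ is algebraic.
\end{Lemma}

\begin{proof}
In a small ball $B$, the set $X$ is defined by functions $F_1,\dots,F_m\in\cO(B)$. Group the terms of their Taylor series by weight: $F_j=\sum_{d\ge0}P_{j,d}$ on $B$, with $P_{j,d}(t\cdot z)=t^dP_{j,d}(z)$. Each $P_{j,d}$ is a polynomial, as the $q_i$ are positive. Let $Y$ be the algebraic set defined by all the $P_{j,d}$. Clearly $Y\cap B\subset X$. Conversely, if $z\in X\cap B$, then
\[
\sum_{d\ge0}t^dP_{j,d}(z)=F_j(t\cdot z)=0\qquad\text{for }0<|t|\le1,
\]
so $z\in Y$. The invariant sets $X$ and $Y$ therefore agree in $B$. Every orbit meets $B$, and hence $X=Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Proposition:global}]
Take a ball $B$ with $\overline B\subset\Omega$. The set $K=U\cap h^{-1}(\overline B)$ is homeomorphic to $A\cap\overline B$, so it is compact, and hence closed in $V$. Therefore
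\[
U\cap h^{-1}(B)=K\cap h^{-1}(B)
\]
is both open and closed in $h^{-1}(B)$. It contains $p$, so Lemma~\ref{Lemma:connected} gives $h^{-1}(B)\subset U$. Thus $h$ maps the whole of $h^{-1}(B)$ biholomorphically onto $A\cap B$.

By equivariance, $h$ then maps $h^{-1}(t\cdot B)=t\cdot h^{-1}(B)$ biholomorphically onto a closed analytic subset of $t\cdot B$, for every $t\in\C^*$. The open sets $t\cdot B$ cover $\C^{n+1}$. Hence $h$ is a biholomorphism of $V$ onto a closed analytic subset of $\C^{n+1}$. This subset is invariant, so it is algebraic by Lemma~\ref{Lemma:algebraic}.
\end{proof}

\section{Proofs of the theorems}
\label{Section:proofs}

\begin{proof}[Proof of Theorem~\ref{Theorem:general}]
Let $h=(f_0,\dots,f_n)$ be given by Lemma~\ref{Lemma:coordinates}. Replacing $t$ by $t^{-1}$ changes the sign of every weight, so by Lemma~\ref{Lemma:signs} we may assume that the weights $q_i$ are all positive. Then $h$ satisfies \eqref{eq:equivariance} for the good action with $Q=(q_0,\dots,q_n)$. By (F2), Proposition~\ref{Proposition:global} applies, and $\cV=h(V)$ is the required variety.
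\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:main}]
A connected normal space is irreducible. Condition (a) holds by (F1). By Lemma~\ref{Lemma:dicritical}, $p$ is fixed and condition (b) holds. Now apply Theorem~\ref{Theorem:general}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary:smooth}]
Here $n+1=\dim T_pV=2$, and the only two-dimensional algebraic subvariety of $\C^2$ is $\C^2$ itself.
\end{proof}

\begin{Remark}
\label{Remark:conventions}
If $t\cdot x\to p$ as $t\to0$ for a single point $x\ne p$, no reversal of the parameter is needed: with negative weights, $h(t\cdot x)$ would be unbounded. Also, good actions are sometimes required to be effective. If $\varphi$ is effective, then so is $\sigma_Q$, by \eqref{eq:equivariance}. In any case, replacing $h$ by $(h,0)$ and $Q$ by $(q_0,\dots,q_n,1)$ makes the action on the ambient space effective.
\end{Remark}

\end{document}
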